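# The Recognition Theorem for Graded Lie Algebras with Arbitrary Null Component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, modulo the Weisfeiler radical, the finite-dimensional irreducible transitive graded Lie algebras over an algebraically closed field of characteristic $p>3$. This removes two hypotheses from the Recognition Theorem: reductivity of the null component and 1-transitivity. A Hamiltonian family of depth at least $2p-1$ appears. When 1-transitivity is retained, we also allow $\mathfrak g_{-1}$ to be reducible.

## Introduction

The purpose of this paper is to prove the theorem below. Its conditions are lettered as in the Recognition Theorem of Benkart, Gregory and Premet [BGP].

**Theorem 0.1 (Main Theorem).** *Let $\mathfrak g=\bigoplus_j\mathfrak g_j$ be a finite-dimensional graded Lie algebra over an algebraically closed field $\mathbb F$ of characteristic $p>3$. Suppose that $\mathfrak g_1\ne0$, that no nonzero ideal lies in $\bigoplus_{j<0}\mathfrak g_j$, and that*

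- (b) *the $\mathfrak g_0$-module $\mathfrak g_{-1}$ is irreducible;*
- (c) *no nonzero element of $\bigoplus_{j\ge0}\mathfrak g_j$ commutes with $\mathfrak g_{-1}$ (transitivity).*

*Then there are a simple graded Lie algebra $L$ and a graded truncated polynomial algebra $C$, possibly $C=\mathbb F$, such that*
$$L\otimes C\subseteq\mathfrak g\subseteq\operatorname{Der}(L\otimes C),\qquad \mathfrak g_{-1}=(L\otimes C)_{-1}.$$
*Either $\mathfrak g$ is degenerate, meaning that $L=L_0$, $C_j=0$ for $j>0$, and $\mathfrak g_2=[[\mathfrak g_{-1},\mathfrak g_1],\mathfrak g_1]=0$; or $C=C_0$ and $L$ is one of the following, where $a_i=\deg x_i$.*

1. *A classical simple Lie algebra with a standard grading.*
2. *$W(m;\underline n)$, or the special algebra of the form $e^u dx_1\wedge\dots\wedge dx_m$ $(m\ge3)$, with all $a_i\in\{0,1\}$ and some $a_i=1$.*
3. *The Hamiltonian algebra of the form $d\big(e^u\sum_{i\le k}x_{i'}dx_i\big)$, or $K(2k+1;\underline n)^{(1)}$. Here $a_1,\dots,a_k\in\{0,1\}$ and $a_{i'}=\delta-a_i$, where $\delta=1+\max(a_1,\dots,a_k)$. In the contact case $a_{2k+1}=\delta$.*
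4. *The Hamiltonian algebra of the form*
$$\sum_{i\le k}dx_{i'}\wedge dx_i+x_1^{(p^{n_1}-1)}x_2^{(p^{n_2}-1)}dx_1\wedge dx_2\qquad(k\ge2),$$
*with $a_1=a_2=1$, $a_3=\dots=a_k=0$ and $a_{i'}=\delta-a_i$, where $\delta=p^{n_1}+p^{n_2}$.*
5. *A Melikyan algebra $M(2;\underline n)$ $(p=5)$, with $(a_1,a_2)=(3,3)$, $(0,3)$ or $(1,2)$.*
6. *The reverse of one of these gradings: the natural grading of $W(1;\underline n)$, $S(m;\underline n)^{(1)}$ with $p\nmid m+1$, $H(2k;\underline n)^{(2)}$ or $M(2;\underline n)$; a special algebra in (2) with exactly one $a_i=1$; a Hamiltonian algebra in (3) with $\delta=1$.*

*Conversely, every algebra in (1)–(6) satisfies (b) and (c).*

In this statement $\underline n$ is arbitrary, $i'=i+k$, and $u$ is any linear combination of the divided powers $x_i^{(p^{n_i})}$ with $a_i=0$. The algebras are described in Chapter 2. Every irreducible transitive algebra with $\mathfrak g_1\neq0$ meets the hypothesis on ideals once its Weisfeiler radical is factored out [BGP, Sec. 1.2]. For $L$ in (1)–(5), Proposition 3.9 says exactly which intermediate algebras $\mathfrak g$ occur.

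The Recognition Theorem makes two further assumptions:

- (a) $\mathfrak g_0$ is classical reductive, that is, a direct sum of abelian algebras, classical simple algebras, and algebras $\mathfrak{gl}_n$, $\mathfrak{sl}_n$, $\mathfrak{pgl}_n$ with $p\mid n$;
- (d) no nonzero element of $\bigoplus_{j\le0}\mathfrak g_j$ commutes with $\mathfrak g_1$ (1-transitivity).

Among the algebras (1)–(6), condition (d) fails exactly for family (4). When $k=2$, a member of that family is simple, $L_0\cong\mathfrak{gl}_2$, and its negative part is generated by a two-dimensional module $L_{-1}$. Nevertheless its depth is $p^{n_1}+p^{n_2}-1$. So (d) does not follow from (a), (b), (c) and simplicity.

If (d) is retained, then (b) can be replaced by

- (n) no nonzero ideal of $\mathfrak g_0$ acts nilpotently on $\mathfrak g_{-1}$.

A transitive algebra satisfies (n) whenever $\mathfrak g_{-1}$ is completely reducible. Call a nontrivial grading of a classical algebra *parabolic* if each simple root has degree $0$ or $1$. It is *standard* if just one has degree $1$.

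**Theorem 0.2.** *Let $\mathfrak g$ be a finite-dimensional graded Lie algebra over $\mathbb F$ satisfying (n), (c) and (d). Then*
$$\bigoplus_\nu L^\nu\otimes C^\nu\subseteq\mathfrak g\subseteq\bigoplus_\nu\operatorname{Der}(L^\nu\otimes C^\nu),$$
*where the $C^\nu$ are truncated polynomial algebras in degree $0$. Up to reversal of its grading, each $L^\nu$ is classical with a parabolic grading, or occurs in (2), (3) or (5), or is $M(2;\underline n)$ with $(a_1,a_2)=(4,5)$. All these simple algebras satisfy (n), (c) and (d).*

**Corollary 0.3.** *Assume (a) in the nondegenerate case of Theorem 0.1, or in Theorem 0.2. Then the truncated polynomial algebras equal $\mathbb F$. Up to reversal, each nonclassical minimal ideal has its natural grading, or belongs to (4) with $k=2$, or is $M(2;\underline n)$ with $(a_1,a_2)=(4,5)$.*

**Corollary 0.4.** *Let $V$ be finite-dimensional. An irreducible Lie algebra $\mathfrak h\subseteq\mathfrak{gl}(V)$ has nonzero first Cartan prolongation if and only if $V=L_{-1}\otimes C$ and $L_0\otimes C\subseteq\mathfrak h\subseteq\operatorname{Der}(L\otimes C)_0$, where $C=C_0$ is a truncated polynomial algebra and $L$ is an algebra of depth one from (1)–(3).*

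The Recognition Theorem originates with Kac [K1] and was first proved in full in [BGP]. The division into degenerate and nondegenerate algebras is due to Weisfeiler [W]; his theorem does not identify $L$. For nonreductive null components, the closest earlier result is Kuznetsov's [Ku1]. For $p>2$ he classified the simple algebras of depth one whose null component has a noncentral radical, and obtained gradings of type $(0,1)$ on $W$, $S$ and $K$, with further algebras when $p=3$; see also [Ku2]. The algebras underlying (4) belong to Skryabin's classification of Hamiltonian forms [Sk2]. A negative part of the same shape occurs in a nonsimple example of Gregory and Kuznetsov [GK, Ex. 0.2].

We use the classification of simple Lie algebras [PS], [St]. Since that classification depends on [BGP], this paper extends the Recognition Theorem but does not give a new proof of it.

Condition (n) cannot be omitted from Theorem 0.2, since $\mathfrak{sl}_2\otimes R$ satisfies (a), (c), (d) for every finite-dimensional unital commutative algebra $R$. We do not classify the algebras satisfying only (n) and (c). There are more of them, such as $W(2;\underline1)$ with $(a_1,a_2)=(1,p)$.

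Chapter 1 reduces both theorems to simple algebras. Chapter 2 settles the classical and Melikyan cases and checks the examples. Chapter 3 treats Cartan type, using a filtration attached to the unknown grading.

## Chapter 1. Graded Lie Algebras

### 1.1 General properties

All Lie algebras are finite-dimensional over $\mathbb F$. We write $\mathfrak g_\pm$ for the positive and negative parts of $\mathfrak g$. A grading is the same as a homomorphism of algebraic groups $\mathbb F^\times\to\operatorname{Aut}\mathfrak g$. In particular the solvable radical is graded. So is every nonabelian minimal ideal, as there are only finitely many.

**Lemma 1.1.** *Let $L\ne L_0$ be a simple graded Lie algebra.*

(i) *Both $L_+$ and $L_-$ are nonzero. If $L_{-1}$ generates $L_-$, then (c) holds.*

(ii) *If (b) and (c) hold and $[[L_{-1},L_1],L_1]\ne0$, then no nonzero element of $L_{-1}\oplus L_0$ commutes with $L_1$.*

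**Proof.** (i) If one of $L_\pm$ vanished, the other would be a nonzero nilpotent ideal. An element of nonnegative degree commuting with $L_-$ generates an ideal inside $L_0\oplus L_+$, so it is zero.

(ii) (Compare [BGP, Sec. 1.16].) The annihilator of $L_1$ in $L_{-1}$ is a proper submodule, hence zero. If its annihilator $Q$ in $L_0$ were nonzero, then $L_{-1}=[Q,L_{-1}]$. This gives $[L_{-1},L_1]\subseteq Q$, contrary to hypothesis. ∎

**Lemma 1.2.** *Let $A=\mathcal O(s;\underline n)$ be a divided power algebra, and let $0\ne\mathfrak s\subseteq\mathfrak{gl}(U)$ be irreducible. Suppose that a nonzero subspace of $A\otimes U$ is stable under $A\otimes\mathfrak s$ and, for each partial derivative $D_i$, under an operator differing from $D_i\otimes1$ by an $A$-linear map. Then it equals $A\otimes U$.*

**Proof.** By Burnside's theorem the subspace is $J\otimes U$ for an ideal $J$ of $A$. This ideal is stable under all $D_i$, so it contains $1$. ∎

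### 1.2 Minimal ideals

Let $I$ be a minimal ideal of a semisimple graded algebra $\mathfrak g$. Block's theorem [Bl] gives $I\cong L\otimes C$, with $L$ simple and $C=\mathbb F[y_1,\dots,y_s]/(y_1^p,\dots,y_s^p)$. Moreover
$$\operatorname{Der}I=(\operatorname{Der}L\otimes C)\oplus(1\otimes\operatorname{Der}C),$$
and no proper nonzero ideal of $C$ is $\mathfrak g$-stable. Let $\mathfrak c$ be the maximal ideal of $C$.

An automorphism of $I$ acts on the centroid $C$ and on $I/\mathfrak cI=L$. The resulting map $\operatorname{Aut}I\to\operatorname{Aut}L\times\operatorname{Aut}C$ is split. Its kernel acts trivially on each $\mathfrak c^iI/\mathfrak c^{i+1}I$, so it is unipotent. By conjugacy of maximal tori, we may assume that the grading of $I$ is the tensor product of gradings of $L$ and $C$. We choose the $y_i$ homogeneous.

Let $J$ be the ideal of $C$ generated by the $y_i$ of nonzero degree. It contains $C_j$ for all $j\ne0$. Thus $L\otimes J$ is a nilpotent ideal of $I$ stable under $\mathfrak g_0$. If (n) holds, it follows that
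$$(L\otimes J)_0=0.\tag{1.3}$$

### 1.3 Reduction to simple algebras

For a simple graded algebra $L$, put $\mathcal D=\operatorname{Der}L$. We use three conditions.

- (N) No nonzero $\mathcal D_0$-stable subspace of $L_0$ consists of elements which are ad-nilpotent on $L$.
- (I) $L$ is transitive, and $L_{-1}$ is an irreducible $\mathcal D_0$-module.
- (II) $\mathcal D_{-1}$ annihilates no nonzero element of $L_0\oplus L_+$, and $\mathcal D_1$ annihilates no nonzero element of $L_0\oplus L_-$.

If $J=0$, then (n) implies (N). Indeed, by Engel's theorem, a subspace $\mathfrak n$ violating (N) gives an ideal $\mathfrak n\otimes C$ of $\mathfrak g_0$ acting nilpotently on $I$, hence on $\mathfrak g$.

The next result is a form of Weisfeiler's theorem. We prove it because $\mathfrak g_{-1}$ need not generate $\mathfrak g_-$.

**Proposition 1.4.** *Under the hypotheses of Theorem 0.1, $\mathfrak g$ is semisimple with a unique minimal ideal $I=L\otimes C$, and $\mathfrak g_{-1}\subseteq I$. Either $\mathfrak g$ is degenerate, or $C=C_0$ and $L$ satisfies (N) and (I).*

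**Proof.** By (b) and (c), a nonzero graded ideal contains $\mathfrak g_{-1}$ and $[\mathfrak g_{-1},\mathfrak g_1]$, so it is nonabelian. This proves the first assertion. Also (n) holds, and the submodule $\mathfrak g_{-1}\cap(L\otimes J)$ is $\mathfrak g_{-1}$ or $0$.

In the first case $[I_1,\mathfrak g_{-1}]=0$ by (1.3). Transitivity gives $I_+=0$, and then $\mathfrak g_2=0$. Hence $L=L_0$, $C$ has no positive part, and $[[\mathfrak g_{-1},\mathfrak g_1],\mathfrak g_1]\subseteq I_1=0$.

In the second case $L\otimes J$ is stable under $\mathfrak g_{-1}\subseteq I$, so by (c) it lies in degrees $\le-2$. Let $h\geq 0$ be the top degree of $L$. Every nonzero degree of $C$ is then at most $-h-2$. Since $I$ lies in degrees $\le h$, transitivity places $\mathfrak g$ in degrees $\le h+1$. Therefore $\mathfrak g$ maps the generators of $J$ to elements of negative degree. So $J$ is $\mathfrak g$-stable, and $J=0$. Now (I) follows from (b) and (c). ∎

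**Proposition 1.5.** *Under the hypotheses of Theorem 0.2, $\mathfrak g$ is semisimple. For each minimal ideal $I=L\otimes C$ we have $C=C_0$, and $L$ satisfies (N) and (II).*

**Proof.** By (c) and (d), every nonzero graded ideal meets $\mathfrak g_0$. If the ideal is abelian, this contradicts (n). So $\mathfrak g$ is semisimple and $I_0\ne0$. By (1.3) we have $L_0\ne0$, and the degrees $1$ and $-1$ cannot both occur among the $y_i$. The proof that $J=0$ will use only (c), (d) and (1.3), so we may assume that $-1$ does not occur.

Then $\mathfrak g_1$ preserves $L\otimes J$, and (d) with (1.3) gives $L\otimes J\subseteq\mathfrak g_+$. Suppose $J\ne0$. By (c), $\mathfrak g_{-1}$ does not preserve $L\otimes J$, so some $y_i$ has degree $1$. From $L\otimes y_i\subseteq\mathfrak g_+$ we get $L_-=0$. Thus $I_-=0$, contrary to (c).

Hence $J=0$. Now $\mathfrak g_{\pm1}$ acts on $I$ through $\mathcal D_{\pm1}\otimes C$, and (II) follows. ∎

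## Chapter 2. Simple Lie Algebras and Their Gradings

### 2.1 Introduction

The Classification Theorem [PS] states that a simple Lie algebra over $\mathbb F$ is classical, Melikyan, or of filtered Cartan type. In each case we describe a grading by moving it into a known maximal torus of automorphisms, as in [St, Sec. 7.4].

### 2.2 Classical Lie algebras

**Proposition 2.1.** *Let $L$ be classical simple. Under (II) its grading is parabolic, and under (I) it is standard. Parabolic gradings satisfy (n), (c), (d), and standard gradings also satisfy (b).*

**Proof.** By [BGP, Secs. 2.2, 2.4], we may assume that the simple roots $\alpha_i$ have degrees $c_i\ge0$, and $\mathcal D$ is the sum of $L$ and a torus in degree $0$. Both (I) and (II) therefore imply transitivity. If $c_i\ge2$, then no root of $L_{-1}$ involves $\alpha_i$, so $e_{\alpha_i}$ commutes with $L_{-1}$. Hence all $c_i\le1$.

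For a parabolic grading, $L_{-1}$ is a direct sum of $\mathcal D_0$-modules, one for each $c_i=1$. These are irreducible for the Levi subgroup [ABS]. Their highest weights are restricted, so they are irreducible for $L_0$. Finally, $L_{\pm1}$ generates $L_\pm$, and Lemma 1.1(i) applies to the grading and its reverse. ∎

### 2.3 Melikyan Lie algebras

Let $p=5$ and $M=M(2;\underline n)=\mathcal O\oplus W\oplus\widetilde W$, where $\mathcal O=\mathcal O(2;\underline n)$ and $W=W(2;\underline n)$. The bracket extends that of $W$ by
$$[D,f]=D(f)-2\operatorname{div}(D)f,\quad [D,\widetilde E]=\widetilde{[D,E]}+2\operatorname{div}(D)\widetilde E,\quad [f,\widetilde E]=fE,$$
$$[f_1\widetilde D_1+f_2\widetilde D_2,\,h_1\widetilde D_1+h_2\widetilde D_2]=f_1h_2-f_2h_1,\quad [f,h]=2(f\widetilde D_h-h\widetilde D_f),$$
where $D_f=D_1(f)D_2-D_2(f)D_1$.

We need three facts from [St, Sec. 4.3, Thm. 7.1.4] and [BGP, Secs. 2.14, 3.4].

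- The natural filtration $M_{(i)}$ is invariant under automorphisms.
- $\operatorname{Der}M$ is spanned by $M$ and the $D_i^{p^j}$, $j>0$.
- The natural components of degree $\le1$ generate a subalgebra $\mathcal G$ of type $G_2$. It has the Cartan subalgebra $\mathfrak t=\mathbb Fx_1D_1+\mathbb Fx_2D_2$.

For $b_1,b_2\in\mathbb Z$, set $a_1=2b_1+b_2$ and $a_2=b_1+2b_2$. Give $\widetilde D_i$, $1$, $D_i$ the degrees $-b_i$, $-b_1-b_2$, $-a_i$, and let each factor $x_i^{(r)}$ contribute $ra_i$. The natural grading has $(a_1,a_2)=(3,3)$.

These gradings are the cocharacters of a two-dimensional torus $T\subseteq\operatorname{Aut}M$. It is maximal, since $\operatorname{Aut}M$ acts on the plane $M_{(-1)}/M_{(0)}$ with unipotent kernel. So every grading is conjugate to one of them. We may also interchange the variables, together with $n_1$ and $n_2$.

**Proposition 2.2.** *Let $L=M$ satisfy (N), and either (I) or (II). Up to sign and order, $(a_1,a_2)$ is $(3,3)$, $(0,3)$, $(1,2)$ or $(4,5)$, and the last does not occur under (I).*

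*All four gradings satisfy (n), (c), (d), and the first three satisfy (b). Of these three, only the first has $L_1$ irreducible over $\mathcal D_0$.*

**Proof.** We have $\mathcal D_{\pm1}=L_{\pm1}$. In particular $L_{-1}\neq0$, so $\gcd(b_1,b_2)=1$. If $a_1a_2\ne0$, then $\mathcal D_0=L_0$.

Suppose that one of $b_1,b_2,b_1+b_2,a_1,a_2$ vanishes. Up to sign and order, $(a_1,a_2)$ is then $(1,2)$, $(0,3)$ or $(1,-1)$. In the last case $L_0=\mathbb F1+(L_0\cap M_{(0)})$. The map $\operatorname{ad}1$ acts by
$$\widetilde E\mapsto E,\qquad E\mapsto2\operatorname{div}E,\qquad f\mapsto2\widetilde D_f.$$
Since $\operatorname{div}D_f=0$, we have $(\operatorname{ad}1)^5=0$. The space $U=L_0\cap M_{(22)}$ contains $x_1^{(4)}x_2^{(4)}$. The ideal it generates in $L_0$ is $\sum_{i\le4}(\operatorname{ad}1)^iU\subseteq M_{(14)}$. This contradicts (N).

Suppose that none of the five numbers vanishes. Then $L_0\subseteq M_{(0)}$, and (N) gives $L_0\cap M_{(1)}=0$. If $b_1=b_2$, we obtain $\pm(3,3)$. Otherwise $L_0=\mathfrak t$. This algebra has no faithful irreducible module, so (II) holds.

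By faithfulness, $L_{-1}$ has at least two $T$-weights. For each such weight $\gamma$, condition (II) shows that $-\gamma$ is a weight of $L_1$. One of $\pm\gamma$ has natural degree $\le0$, so $\gamma$ is a root of $\mathcal G$. No root of $\mathcal G$ has degree $0$. Hence the roots of positive degree form a positive system whose two simple roots have degree $1$. Looking at the short roots, we find
$$\{|b_1|,|b_2|,|b_1+b_2|\}=\{1,2,3\}.$$
Up to sign and order, $(a_1,a_2)$ is $(4,5)$, $(1,5)$ or $(-1,4)$. The last two are impossible, since $L_0$ would contain $x_1^{(2)}$ or $x_1^{(3)}x_2$, respectively.

For the converse, the natural grading is treated in [BGP]. For $(1,2)$ and $(4,5)$, listing monomials shows that $L_-=\mathcal G_-$, with $\mathcal G$ graded parabolically. The first of these gradings of $\mathcal G$ is standard, and for the second $L_0=\mathfrak t$. Proposition 2.1 and Lemma 1.1 now give the stated conditions.

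For $(0,3)$, let $A$ be the divided power algebra in $x_1$. Then
$$L_{-3}=AD_2,\quad L_{-2}=A\widetilde D_2,\quad L_{-1}=A,$$
$$L_0=AD_1+Ax_2D_2,\qquad L_1=A\widetilde D_1+Ax_2\widetilde D_2.$$
The negative components are irreducible by Lemma 1.2. They are generated by $L_{-1}$, since $[1,x_1]=2\widetilde D_2$ and $[1,\widetilde D_2]=D_2$. Condition (d) follows from Lemma 1.1 and
$$[D_2,x_2\widetilde D_2]=\widetilde D_2,\qquad[\widetilde D_1,\widetilde D_2]=1,\qquad[[1,x_2\widetilde D_2],\widetilde D_1]=2\widetilde D_1.$$

Finally, $L_1$ has the proper nonzero $\mathcal D_0$-submodule $Ax_2\widetilde D_2$ for $(0,3)$. For $(1,2)$, the annihilator of $L_{-2}=\mathbb FD_2$ in $L_1$ contains $x_1^{(2)}$ but not $x_2$. ∎

### 2.4 The Lie algebras of Cartan type

Let $\mathcal O=\mathcal O(m;\underline n)$, with maximal ideal $\mathfrak m$ and top monomial $x^{(\tau)}$, where $\tau_i=p^{n_i}-1$. Put $W=\sum\mathcal OD_i$. A *change of variables* is an automorphism of $\mathcal O$ compatible with divided powers. Examples are scalings, the maps $x_i\mapsto x_i+cx_j$ with $j\neq i$ and $n_j\ge n_i$, and the maps $x_i\mapsto x_i+f_i$ with all $f_i\in\mathfrak m^2$.

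We use nondegenerate differential forms $\omega=e^u\omega'$, where $u=\sum c_ix_i^{(p^{n_i})}$, $e^u=\sum_r u^{(r)}$, and $\omega'$ has coefficients in $\mathcal O$. This class is stable under changes of variables, and $\omega$ determines $u$. For these facts see [Sk2, Props. 1.6, 1.8, Cor. 1.16]. Put $\nabla_i=D_i+D_i(u)$. We let $i\mapsto i'$ interchange $i$ and $i+k$ for $i\le k$.

The simple algebras $L\subseteq W$ of Cartan type are the following [St, Chs. 4, 6].

- **Type W.** $L=W$.
- **Type S.** Here $m\ge3$ and $\omega'=g\,dx_1\wedge\dots\wedge dx_m$, with $g$ a unit. The algebra $L$ is spanned by the fields
$$D_{ij}(f)=g^{-1}\big(\nabla_j(f)D_i-\nabla_i(f)D_j\big).$$
We also use this notation in type W, with $g=1$ and $u=0$.
- **Type H.** Here $m=2k$ and $\omega$ is a closed nondegenerate 2-form. Define $X_f$ by $\iota_{X_f}\omega=-d(e^uf)$, and put $\{f,h\}=X_f(h)+X_f(u)h$. Then $[X_f,X_h]=X_{\{f,h\}}$, and these commutators span $L$.
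- **Type K.** Here $m=2k+1$ and $L=K(m;\underline n)^{(1)}$. For every monomial $f\ne x^{(\tau)}$ it contains
$$D_K(f)=\sum_{i\le k}\big(D_i(f)D_{i'}-D_{i'}(f)D_i\big)+D_m(f)\sum_{i<m}x_iD_i+\Big(2f-\sum_{i<m}x_iD_if\Big)D_m.$$

In all types $L+\mathfrak mW=W$. We also use two structure theorems.

- Every automorphism of $L$ is induced by a change of variables. In types S and H it multiplies $\omega$ by a scalar, and in type K it multiplies the contact form by a unit ([K2], [Wi], [Sk1]).
- Every derivation of $L$ is induced by an element of $W+\sum_{i,\,j>0}\mathbb FD_i^{p^j}$ ([St, Sec. 7.1], [Sk1]).

**Lemma 2.3.** *In suitable variables, any grading of $L$ is given by integers $a_i=\deg x_i=\deg dx_i$. The defining form is homogeneous, and $u$ involves only variables of degree $0$. In type H the constant term of $\omega$ is $\sum_{i\le k}dx_{i'}\wedge dx_i$. In types H and K, if $\delta$ is the degree of the form, then $a_i+a_{i'}=\delta$; in type K also $a_m=\delta$.*

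**Proof.** Lift the torus defining the grading to a one-dimensional torus of changes of variables. The group of all changes of variables acts on $W/\mathfrak mW$ with unipotent kernel, so the scalings form a maximal torus. In type K, the stabilizer of the contact structure maps to $\mathrm{CSp}_{2k}$ with unipotent kernel, so its scalings form a maximal torus of that stabilizer. Thus we may assume that our torus acts by scalings. The resulting $a_i$ are integers because $L+\mathfrak mW=W$. The form is homogeneous, and uniqueness of $u$ shows that $u$ has degree $0$.

In type H, consider the nondegenerate pairing $\{x_i,x_j\}(0)$. It vanishes unless $a_i+a_j=\delta$. Choose $i$ with $n_i$ maximal. Among the variables pairing nontrivially with $x_i$, choose $x_j$ with $n_j$ maximal. Make the other variables orthogonal to $x_i,x_j$ by subtracting multiples of these two. By the choice of $i$ and $j$, this is a homogeneous change of variables. Repeat on the remaining variables, then scale and renumber. ∎

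We fix such variables. In type H, the bracket $\{x_{i'},h\}$ has lowest ordinary term $\pm D_ih$ whenever $h$ is a monomial with $D_ih\ne0$. Descending induction on ordinary degree gives $\mathcal O=\{\mathcal O,\mathcal O\}+\mathbb Fx^{(\tau)}$. So for each nonconstant monomial $f\ne x^{(\tau)}$ there is a nonzero element
$$Y_f=X_{f+cx^{(\tau)}}\in L_{\deg f-\delta},\tag{2.4}$$
with $c\in\mathbb F$. In type K put $Y_f=D_K(f)$. We use this notation for nonzero multiples of monomials as well.

### 2.5 Properties of the algebras (2)–(4)

**Proposition 2.5.** *The algebras in (2) and (3) satisfy (b), (c), (d). Those in (4) satisfy (b) and (c), but not (d). In all of them $L_{-1}$ generates $L_-$.*

**Proof.** Let $A=\mathcal O_0$. In types H and K we represent fields by their generating functions. All functions of degree $\le\delta+1$ give elements of $L$, since $\deg x^{(\tau)}\ge(p-1)\delta$.

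For the Hamiltonian form in (3), computing in the coordinates $x_i,e^ux_{i'}$ gives
$$\{f,h\}=\sum_{i\le k}\big(D_{i'}f\cdot\widehat\nabla_ih-\widehat\nabla_if\cdot D_{i'}h\big),\qquad \widehat\nabla_i=D_i+D_i(u)\Big(1-\sum_{j\le k}x_{j'}D_{j'}\Big).$$
For the form in (4), with $P=x_1^{(\tau_1)}x_2^{(\tau_2)}$, we get
$$\{f,h\}=\sum_{i\le k}(D_{i'}f\,D_ih-D_if\,D_{i'}h)+P\,(D_{2'}f\,D_{1'}h-D_{1'}f\,D_{2'}h).$$

*Irreducibility.* Lemma 1.2 applies to $L_{-1}$ with the following choices of $\mathfrak s$:

- $\mathfrak{gl}(U)$ in type W;
- $\mathfrak{sl}(U)$ in type S, when at least two variables have degree $1$;
- $\mathfrak{sp}(U)$ in (3), when $\delta=2$;
- $\mathfrak{gl}_2$ in (4), where $L_{-1}=Ax_{1'}+Ax_{2'}$ and $L_0=\sum_{i,j\le2}Ax_ix_{j'}+\sum_{2<i\le k}Ax_{i'}$;
- $\mathfrak{gl}_1$ in type K with $\delta=1$. Here $L_{-1}=A$. If $z=x_m+\sum_{i\le k}x_ix_{i'}$ and $h\in A$, then $hz$ acts as multiplication by $-2h$.

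For $a_i=0$, the operator required by the lemma comes from $D_{il}(x_l)$ with $a_l=1$, or from the function $x_{i'}$.

Two cases remain. In both, $L_0\cong\sum_{a_i=0}AD_i$.

In type S with just one variable of degree $1$, we have $L_{-1}\cong\sum\nabla_i(A)$, and $hD_i$ sends $f$ to $\nabla_i(hf)$. If $V\ne0$ is a submodule, the ideal $AV$ is stable under all $D_i$. Hence $AV=A$, and $V\supseteq\sum\nabla_i(A)$.

In type H with $\delta=1$, we have $L_{-1}=A/\bigcap\ker\nabla_i$, and $hD_i$ acts as $h\nabla_i$. The preimage $V\subseteq A$ of a nonzero submodule contains the nonzero ideal $\sum A\nabla_i(V)$. This ideal is stable under all $D_i$, so $V=A$.

*Generation.* Only $\delta\ge2$ needs attention. For $\delta=2$, use $\{fx_{l'},x_l\}=\pm f$ with $f\in A$ and $a_l=1$. In (4), the components below degree $-1$ are represented by the polynomials in $x_1,x_2$ over $A$. We have $\{fx_{2'},x_{1'}\}=fP$, and $x_{1'},x_{2'}$ act on these polynomials as $D_1,D_2$. Thus $L_{-1}$ generates $L_-$, and (c) follows from Lemma 1.1.

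*Condition (d).* In (2) and (3), choose $l$ with $a_l=1$, taking $l\le2k$ in type K. Choose $f\in L_{-1}$ and $e\in L_1$ as follows:
$$(f,e)=(D_l,\ x_l^2D_l),\qquad(D_l,\ x_l^2D_l-2x_lx_iD_i)\ \ (i\ne l),\qquad(Y_{x_{l'}},\ Y_{x_l^2x_{l'}}),$$
in type W, type S, and types H and K, respectively. Lowest ordinary terms show that $[[f,e],e]\ne0$. Lemma 1.1(ii) gives (d) in degrees $0$ and $-1$.

If $\delta=2$, let $f\in A$ represent an element of $L_{-2}$. Its bracket with $x_lx_{i'}$, where $a_i=0$, is $\pm x_l\nabla_if$. In type K the bracket of $1$ with $x_lx_m$ is $2x_l$. So (d) holds in degree $-2$.

In (4), the space $L_1$ is spanned over $A$ by the $x_ix_jx_{l'}$ with $i,j,l\le2$ and the $x_ix_{l'}$ with $i\le2<l\le k$. All its elements commute with $P\in L_{-2}$. ∎

**Proposition 2.6.** *Let $L$ be as in (2) or (3). If its reverse is listed in (6), then $L_1$ is irreducible over $L_0$. Otherwise $L_1$ is reducible over $\mathcal D_0$.*

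**Proof.** If no $a_i$ vanishes, the grading is natural, and the statement follows from [BGP, Secs. 2.13, 4.9]. Suppose that $a_i=0$ for some $i$.

The elements of $L_1$ annihilating $A$ form a $\mathcal D_0$-submodule. It is proper, since it omits $D_{il}(x_l^2)$ or $Y_{x_lx_{i'}}$ for $a_l=1$. It contains $x_l^2D_l$ in type W, $x_l^2D_j$ in type S if $j\ne l$ and $a_j=1$, $Y_{x_l^3}$ if $\delta=2$, and $D_K(z^2)$ in type K with $\delta=1$.

This leaves the two exceptional cases of the preceding proof. In them $L_1\cong A\otimes U$, and $hD_i$ acts by
$$R(h)=h\big(D_i-D_i(u)\big)+\sum_jD_j(h)E_{ji}.$$
In type H, $U$ is the space of quadratic forms in the primed variables, and $E_{ji}=-x_{i'}D_{j'}$. In type S, $U$ has basis $\{D_r\mid a_r=0\}$, and $E_{ji}D_r=-\delta_{rj}D_i-\delta_{ij}D_r$, with Kronecker symbols. In both cases the $E_{ji}$ act irreducibly, and $e=E_{ii}$ has the eigenvalue $-2$. Thus $e-e^2\ne0$.

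We use a standard device from the theory of tensor field modules. Expansion gives
$$R(h)R(x_i^2)-2R(hx_i)R(x_i)+R(hx_i^2)R(1)=2h(e-e^2).$$
By Lemma 1.2, no proper nonzero subspace of $L_1$ is stable under both $A$ and $L_0$. If $V\ne0$ is an $L_0$-submodule, then $AV=L_1$, so $(e-e^2)V\ne0$. The identity shows that the largest $A$-submodule of $V$ is nonzero. That submodule is $L_0$-stable, so $V=L_1$. ∎

## Chapter 3. The Cartan Type Case

### 3.1 General assumptions and notation

*Until Section 3.4, $L$ is of Cartan type, graded as in Lemma 2.3, and satisfies (N) together with (I) or (II).*

The derivation $D_i^{p^j}$ has degree $-p^ja_i$. Hence $\mathcal D_{\pm1}$ is induced by elements of $W_{\pm1}$. In particular $\gcd(a_1,\dots,a_m)=1$.

We assign to $x_i$ a *weight* $w_i$, distinct from its degree:
$$w_i=\begin{cases}0&\text{if }a_i=0,\\ 2&\text{in types H and K, if }a_i=\delta\ne0,\\ 1&\text{otherwise.}\end{cases}$$
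Give $x_i^{(r)}$, $dx_i$ and $D_i$ the weights $rw_i$, $w_i$ and $-w_i$. Let $F^s$ be the span of the monomial fields of weight at least $s$. Then $W=F^{-2}$ and $[F^s,F^t]\subseteq F^{s+t}$. In types H and K, $w_i=1$ implies $w_{i'}=1$.

A monomial of degree $a_i$ has weight at least $w_i$. Indeed, a monomial of weight $0$ has degree $0$, and one of weight $1$ has the degree of a variable of weight one. Thus $W_0\subseteq F^0$, and $\mathcal D_0$ preserves each $L\cap F^s$. As elements of $F^1$ are ad-nilpotent, (N) gives
$$L_0\subseteq F^0,\qquad L_0\cap F^1=0.\tag{3.1}$$

**Lemma 3.2.**

(i) *A monomial field of negative weight has degree $-a_i\ne0$ for some $i$. If its weight is $-2$, its degree is $-\delta$. A monomial field of weight $0$ has degree $0$ or $a_i-a_j$ with $w_i=w_j=1$.*

(ii) *In types H and K, a monomial $f$ of weight $s$ gives fields $X_f$, $D_K(f)$, $Y_f$ in $F^{s-2}$.*

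(iii) *Let $i\ne j$, $w_i=w_j=1$ and $r\in\{1,2\}$. Then $L_{ra_i-a_j}\cap F^{r-1}$ contains a field in which $x_i^rD_j$ has nonzero coefficient.*

**Proof.** (i) Consider $fD_j$. The assertion is immediate if $w_j\le1$. If $w_j=2$ and $f$ has weight at most $2$, the possible degrees are
$$-\delta,\qquad a_i-\delta=-a_{i'},\qquad 0,\qquad a_i+a_l-\delta=a_i-a_{l'},$$
where $w_i=w_l=1$.

(ii) For $D_K(f)$ this follows from its formula. In type H write $X_f=\sum\pi_{ij}\nabla_i(f)D_j$, where $\pi_{ij}\in\mathcal O$ has degree $a_i+a_j-\delta$. It suffices to show that its monomials have weight at least $w_i+w_j-2$. This is clear unless, say, $w_i=2$. In that case $\pi_{ij}$ has degree $a_j$, so its monomials have weight at least $w_j$. The assertion for $Y_f$ follows because $x^{(\tau)}$ has maximal weight.

(iii) Take $D_{ji}(x_i^{r+1})$ in types W and S, and $Y_{x_i^rx_{j'}}$ in types H and K. ∎

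**Lemma 3.3.** *If some variable has degree $1$, then $W_1\subseteq F^1$. In that case $\delta\ne0$ in types H and K.*

**Proof.** Let $a_l=1$, and suppose that $W_1\not\subseteq F^1$. By Lemma 3.2(i), either some $a_i=-1$, or $a_j-a_i=1$ with $w_i=w_j=1$. In the second case $j\ne l$, since $a_i\ne0$.

In types W and S, take $D_{li}(x_l^2x_i^2)$ in the first case and $D_{jl}(x_l^2x_i)$ in the second. In types H and K, take $Y_f$ with $f=x_l^2x_ix_{l'}$ or $f=x_lx_ix_{j'}$, respectively; in type K we read $x_{m'}$ as $1$. Each is a nonzero element of $L_0\cap F^1$, contrary to (3.1).

Finally, $\delta=0$ would give a field $D_{l'}\in W_1$ of negative weight. ∎

### 3.2 Uniform gradings

Call the grading *uniform* if all variables of weight one have the same degree.

**Proposition 3.4.** *If the grading is uniform, then $L$ or its reverse occurs in (2) or (3).*

**Proof.** In types H and K we have $\delta\ne0$, since otherwise there would be variables of opposite nonzero degrees. Any variable of weight one then has degree $\delta/2$. So in all types $(a_i)$ is proportional to $(w_i)$. As $\gcd(a_i)=1$, reversal and renumbering produce the degrees in (2) or (3). It remains to normalize the forms. Put $A=\mathcal O_0$.

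In type S we have $g\in A$. Replace one variable $x_l$ of degree $1$ by $gx_l$. This makes $g=1$.

In type H we have $\delta\in\{1,2\}$. Cartan's formula for the field $\sum a_ix_iD_i$ gives $\omega=d(e^u\theta)$, where $\theta$ is a 1-form over $\mathcal O$ of degree $\delta$. Its terms are of three kinds:
$$f\,dx_i\ \ (w_i=0),\qquad h\,dx_j\ \ (w_j=2,\ h\in A),\qquad h_{ij}x_i\,dx_j\ \ (w_i=w_j=1,\ h_{ij}\in A).$$
Adding $df+f\,du$ to $\theta$ does not change $\omega$. In this way we remove the second kind and make $(h_{ij})$ skew-symmetric, at the cost of terms of the first kind.

The constant term of $(h_{ij})$ is nondegenerate and in standard form, by Lemma 2.3. Since $A$ is local, we can make this matrix constant by an $A$-linear substitution of the variables of weight one whose matrix has constant term the identity. Again only terms of the first kind are added. We may therefore assume
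$$\theta=\sum_{i\le k,\ a_i=1}x_{i'}dx_i+\sum_{a_i=0}f_i\,dx_i,\qquad \deg f_i=\delta.$$
The constant term of $\omega$ shows that $f_i\equiv x_{i'}\pmod{\mathfrak m^2}$. Taking the $f_i$ as new variables gives (3). ∎

**Proposition 3.5.** *If (II) holds, the grading is uniform.*

**Proof.** Suppose that $w_i=w_j=1$ and $a_i<a_j$. By Lemma 3.2(iii), $L\cap F^1\ne0$. If both $W_1$ and $W_{-1}$ lay in $F^0$, then (II) would carry a nonzero homogeneous element of $L\cap F^1$ to a nonzero element of $L_0\cap F^1$. This contradicts (3.1).

By Lemma 3.2(i), some variable therefore has degree $\pm1$. Conditions (N) and (II) are invariant under reversal, so we may take this degree to be $1$. Then $W_1\subseteq F^1$ by Lemma 3.3. Lemma 3.2(iii) supplies a nonzero element of $L\cap F^0$ of negative degree $a_i-a_j$. Applying elements of $\mathcal D_1$ to it, we again reach a nonzero element of $L_0\cap F^1$. ∎

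### 3.3 Nonuniform gradings

**Theorem 3.6.** *If (I) holds and the grading is not uniform, then $L$ belongs to family (4).*

**Proof.** The spaces $L_{-1}\cap F^s$ are $\mathcal D_0$-submodules. So there is an integer $c$ with $L_{-1}\subseteq F^{-c}$ and $L_{-1}\cap F^{1-c}=0$. Transitivity and induction give
$$L_j\cap F^{jc+1}=0\qquad(j\ge-1).\tag{3.7}$$
Transitivity also gives
$$L_N\ne0,\ N\ge1\quad\Longrightarrow\quad L_{N-1}\ne0.\tag{3.8}$$
Let $\mu>\nu$ be the largest and smallest degrees of variables of weight one. By Lemma 3.2(iii), $L_{2\mu-\nu}\cap F^1\ne0$, and there is $E\in L_{\mu-\nu}\cap F^0$ with a nonzero component of weight $0$.

**Step 1: $c>0$.** If $c<0$, then $E$ violates (3.7). Suppose $c=0$. Then (3.7) gives $2\mu-\nu\le-2$, so $N=-\mu$ satisfies $N\ge\mu-\nu+2$. In types H and K we have $\delta=\mu+\nu$. Hence in all types every nonzero $a_i$ is at most $-N$.

By Lemma 3.2(i), a monomial field of weight $\le0$ has degree at least $N$ or at most $N-2$. Thus $L_{N-1}\subseteq F^1$, and (3.7) gives $L_{N-1}=0$. But $L_N\ne0$, because $L+\mathfrak mW=W$. This contradicts (3.8).

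**Step 2: $L$ is not graded by weight.** Otherwise the weight $0$ component of $E$ would lie in $L$, and $L_{-1}$ would have pure weight $-c$. Transitivity would then produce a nonzero element of $L_0$ of negative weight, contrary to (3.1).

Since $c>0$, some variable $x_l$ has degree $1$, by Lemma 3.2(i). Lemma 3.3 gives $\delta\ne0$ in types H and K. In particular the contact form is homogeneous for weight. It follows that $L$ has type S or H, and that $\omega'$ is not homogeneous for weight. Put
$$P=\prod_{a_i=1}x_i^{(\tau_i)},\qquad t=\deg P.$$

**Step 3: type S is impossible.** Here $c=1$. Modulo $F^0$, an element of $L_{-1}$ is a combination of the $D_i$ with $a_i=1$, with coefficients of weight $0$. If two variables $x_i,x_j$ had degrees outside $\{0,1\}$, then
$$D_{ij}(x_ix_j)=g^{-1}(x_iD_i-x_jD_j)\in L_0$$
would map $L_{-1}$ into $L_{-1}\cap F^0=0$. So exactly one variable $x_j$ has degree outside $\{0,1\}$.

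By Step 2, $g$ contains a monomial of degree $0$ and positive weight. This forces $-t\le a_j<0$. The nonzero field $D_{lj}(Px_j^2)$ lies in $F^t$. Its degree $t+a_j-1$ lies between $-1$ and $t-2$. This contradicts (3.7).

**Step 4: the degrees in type H.** Let $w_i=1$. We claim that $a_i$ or $a_{i'}$ equals $1$. Otherwise neither equals $\delta-1$.

Let $X_f\in L_{-1}$, with $\deg f=\delta-1$. Each monomial of $\{f,x_ix_{i'}\}$ involves $x_i$ or $x_{i'}$ and has degree $\delta-1$. It therefore has weight at least $2$. So $[X_f,X_{x_ix_{i'}}]\in F^0$. Also $X_{x^{(\tau)}}\in F^2$. Consequently $Y_{x_ix_{i'}}\in L_0$ maps $L_{-1}$ into $L_{-1}\cap F^0=0$, contrary to transitivity.

Thus the variables of weight one have degrees $1$ and $\delta-1$. These are nonzero and distinct, so $\delta\notin\{0,1,2\}$. Renumber so that $a_1,\dots,a_k\in\{0,1\}$. Since fields of weight $-2$ have degree $-\delta\ne-1$, we have $c=1$.

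**Step 5: $\delta>2$.** Suppose $\delta<0$. Choose $j\le k$ with $\epsilon=a_j$ minimal, and put $N=\epsilon-\delta=-a_{j'}$. Then $N\ge1$ and $L_N\ne0$.

The field $Y_{Px_{j'}^2}$ lies in $F^t$ and has degree $t-\epsilon-N\le t-1$. By (3.7) this degree is at most $-2$. Hence $t-\epsilon\le N-2$.

Let $h$ be any monomial. If it involves one of $x_{1'},\dots,x_{k'}$, then $X_h$ has degree at most $t-\epsilon\le N-2$. Otherwise $X_h$ has degree at least $N$, or is zero; here we use that $u=0$ and $X_1=0$ when $\epsilon=1$. Thus $L_{N-1}=0$, contrary to (3.8).

**Step 6: the form.** The field $Y_P$ has degree $t-\delta$ and lies in $F^{t-2}\subseteq F^{t-\delta+1}$. By (3.7), $\delta\ge t+2$.

Write $\omega'=\omega_0+\omega_1$, where $\omega_0$ collects the terms involving only $x_1,\dots,x_k$ and their differentials. Since $2(\delta-1)>\delta$, each term of $\omega_1$ is linear in the primed variables and their differentials. Such a term has weight $2$. Step 2 therefore gives $\omega_0\ne0$.

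A term of $\omega_0$ has degree at most $t+2$. Hence $\delta=t+2$, and
$$\omega_0=P\sum_{i<j,\ a_i=a_j=1}h_{ij}\,dx_i\wedge dx_j,\qquad h_{ij}\in\mathcal O_0.$$
The forms $e^u\omega_0$ and $e^u\omega_1$ have different weights, so both are closed.

Consider first the terms of $d(e^u\omega_0)$ containing the differential of a variable of degree $0$. They give $d(e^uh_{ij})=0$. Since $e^{-u}\notin\mathcal O$ for $u\ne0$, we get $u=0$ and $h_{ij}\in\mathbb F$. The remaining terms give
$$dx_r\wedge\sum h_{ij}\,dx_i\wedge dx_j=0\quad\text{whenever }a_r=1,$$
because the monomials $D_rP$ are linearly independent. So exactly two variables have degree $1$, say $x_1$ and $x_2$. Thus $\delta=p^{n_1}+p^{n_2}$ and $\omega_0=hP\,dx_1\wedge dx_2$ with $h\in\mathbb F^\times$.

Finally, apply Cartan's formula to $\omega_1$ and the field $\sum_{i\le k}x_{i'}D_{i'}$. It gives $\omega_1=\sum_{i\le k}df_i\wedge dx_i$, where $\deg f_i=a_{i'}$ and $f_i\equiv x_{i'}\pmod{\mathfrak m^2}$. In the variables $x_i$ and $h^{-1}f_i$, the form $h^{-1}\omega$ is the one in (4). ∎

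### 3.4 Completion of the proof of the Main Theorem

**Proof of Theorem 0.1.** By Proposition 1.4, we need only identify a simple algebra $L$ satisfying (N) and (I). If $L$ is classical, Proposition 2.1 gives (1). If $L$ is Melikyan, Proposition 2.2 gives (5) or the reverse of the natural grading. If $L$ is of Cartan type, Proposition 3.4 and Theorem 3.6 give (2), (3), (4), or the reverse of an algebra in (2) or (3). Proposition 2.6 reduces the last possibility to (6).

The converse follows from Propositions 2.1, 2.2, 2.5 and 2.6, since reversal interchanges (c) and (d). ∎

**Proof of Theorem 0.2.** Combine Proposition 1.5 with Propositions 2.1, 2.2, 3.4 and 3.5. The converse follows from Propositions 2.1, 2.2 and 2.5, once we know that (n) survives reversal under (c) and (d). An ideal of $L_0$ acting nilpotently on $L_1$ acts nilpotently on $L_0\subseteq\mathfrak{gl}(L_1)$. It therefore acts nilpotently on $L_{-1}\subseteq\operatorname{Hom}(L_1,L_0)$, as required. ∎

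**Proposition 3.9.** *Let $L$ be as in (1)–(5), let $C=C_0$ be a truncated polynomial algebra, and put $I=L\otimes C$. A graded algebra $\mathfrak g$ with $I\subseteq\mathfrak g\subseteq\operatorname{Der}I$ satisfies the hypotheses of Theorem 0.1 if and only if $\mathfrak g_{-1}=I_{-1}$ and no proper nonzero ideal of $C$ is $\mathfrak g_0$-stable.*

**Proof.** By Burnside's theorem, the $I_0$-submodules of $I_{-1}$ are the spaces $L_{-1}\otimes J$ with $J$ an ideal of $C$. So the two conditions together are equivalent to (b). When they hold, $I$ is a minimal ideal with zero centralizer, and hence lies in every nonzero ideal.

A derivation of nonnegative degree annihilating $I_{-1}$ annihilates $I_-$, which $I_{-1}$ generates. By induction and transitivity of $I$, it annihilates every $I_j$ with $j\ge0$. This proves (c). ∎

**Proof of Corollary 0.3.** Let $K$ be an ideal of a classical reductive algebra $\mathfrak g_0$. Its nonabelian composition factors are classical. Projecting to the summands shows that its solvable ideals are central in $\mathfrak g_0$ (compare [BGP, Sec. 1.13]).

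Take $K=L_0\otimes C$. Then $L_0\otimes\mathfrak c$ is central and acts nilpotently, so (n) gives $C=\mathbb F$. If some $a_i=0$, then $L_0$ maps onto the Witt algebra in the variables of degree $0$, which is not classical.

For the Melikyan grading $(1,2)$, the algebra $L_0$ is spanned by $\widetilde D_1$, $\mathfrak t$, $x_1$, $x_1\widetilde D_2$ and $x_1^{(2)}D_2$. Modulo its one-dimensional center, it is transitive for the natural grading, with one-dimensional components in degrees $-1,\dots,3$. This quotient is therefore $W(1;\underline1)$, which is also excluded. The remaining cases are those stated. ∎

**Proof of Corollary 0.4.** Suppose that the first prolongation is nonzero. Together with $V$ and $\mathfrak h$, it generates a subalgebra of $W(\dim V;\underline1)$ of depth one satisfying the hypotheses of Theorem 0.1. This subalgebra is not degenerate, since a generator $y$ of $C$ of degree $-1$ would give $L\otimes y^2\ne0$ in degree $-2$. The algebras in (4)–(6) have depth greater than one, so $L$ occurs in (1)–(3). Conversely, $L_1\otimes C$ embeds in the first prolongation of every $\mathfrak h$ of the stated form. ∎
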